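\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{rem}[thm]{REMARK}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\vi}{v^{(\infty)}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{\bf Particles, Localization, and Convergence to Equilibrium for a Thin Film Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Carlen and Ulusoy on the equation
$$v_t=(xv-vv_{xxx})_x\ .$$
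These concern the existence of properly dissipative weak solutions with bounded fourth moments, and their exponential convergence to the Smyth-Hill profile in the norms
$$\tn{f}_{m,1}^2=\int_\R(1+|x|^{2m})f^2\dd x+\int_\R f_x^2\dd x\ .$$
We obtain the solutions from ordinary differential equations for finitely many particles. For these, the dissipation laws and the weak form of the equation are exact identities, and the passage to the limit needs only weak convergence of derivatives. No optimal transportation and no regularity theory are used. The solutions converge at a rate independent of $m$, up to and including $m=2$. The moment inequality in the original statement requires a different exponent, and we prove it with the best possible one.
\end{abstract}

\bigskip
\centerline{Key words: thin-film equation, particle approximation, entropy, moment bounds}
\centerline{Mathematics Subject Classification Numbers: 35B40, 35K25, 35K55, 35K65}

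\section{Introduction}

\subsection{The energy and the weighted norms}

The thickness $h$ of a thin layer of fluid in a Hele-Shaw cell is modeled by $h_t=-(hh_{xxx})_x$. In the self-similar variables $v(x,t)=e^th(e^tx,(e^{5t}-1)/5)$, this becomes
\begin{equation}\label{veq}
v_t=(xv-vv_{xxx})_x\ ,\qquad x\in\R,\ t>0\ .
\end{equation}
We fix the mass $M>0$, and call a non-negative function with integral $M$ a {\em density}. The Smyth-Hill steady state \cite{SH} is the density
$$\vi(x)=\frac1{24}(C^2-x^2)_+^2\ ,$$
where $C>0$ is determined by $M$. Convergence to $\vi$ was proved in $L^1$ by Carrillo and Toscani \cite{CT}, in $H^1$ by Carlen and Ulusoy \cite{CU07}, and in $H^1$ at the optimal exponential rate by Matthes, McCann and Savar\'e \cite{MMS}. Carlen and Ulusoy \cite{CU} then added control of the tails, by proving convergence in the norms
$$\tn{f}_{m,1}^2=\int_\R(1+|x|^{2m})f^2\dd x+\int_\R f_x^2\dd x$$
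for $1\le m<2$. Our purpose is to give a simpler and self-contained proof of their results.

Integrals with no indicated domain are over $\R$. The {\em energy} $E$ and the fourth moment are
$$E[v]=\alpha[v]+\beta[v]\ ,\quad \alpha[v]=\frac12\int x^2v\dd x\ ,\quad \beta[v]=\frac12\int v_x^2\dd x\ ,\quad M_4(v)=\int x^4v\dd x\ .$$
For any functional $F$, we write $F[v|\vi]=F[v]-F[\vi]$. The letter $K$ denotes explicitly computable constants, which may change from line to line, and which depend only on $M$ and on an upper bound $E_0$ for the energy.

A density of finite energy satisfies
\begin{equation}\label{sup}
v(x)^{3/2}\le\frac32\int_x^\infty\sqrt v\,|v_x|\le\frac32\left(\int_x^\infty v\right)^{1/2}\left(\int_x^\infty v_x^2\right)^{1/2},
\end{equation}
and likewise with the integrals taken over $(-\infty,x)$. In particular, $\|v\|_\infty\le K$. Applied in the tails, (\ref{sup}) shows that the relative energy controls the weighted norms.

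\begin{lm}\label{energy}
Let $v$ be a density with $E[v]\le E_0$. Then
$$\tn{v-\vi}_{4/3,1}^2\le K\,E[v|\vi]\qquad{\rm and}\qquad \tn{v-\vi}_{2,1}^2\le K(1+M_4(v))^{2/3}E[v|\vi]\ .$$
\end{lm}

\pf Put $u=v-\vi$, $\mathcal E=E[v|\vi]$ and $m_k=\int_{|x|>C}|x|^kv\dd x$. The function $x^2/2-\vi_{xx}$ equals $C^2/6$ for $|x|<C$, and $x^2/2$ for $|x|>C$. Since $\int u\dd x=0$, we find, as in \cite{CU},
$$\mathcal E=\frac12\int u_x^2\dd x+\int\Big(\frac{x^2}2-\vi_{xx}-\frac{C^2}6\Big)u\dd x\ge\frac12\int u_x^2\dd x+\frac13m_2\ .$$
For $|x|\ge C$ we have $u=v$, and (\ref{sup}) gives $v(x)\le K(\mathcal Em_k)^{1/3}|x|^{-k/3}$. Therefore
$$\int_{|x|>C}|x|^{4k/3}v^2\dd x\le K\mathcal E^{1/3}m_k^{4/3}\ .$$
For $k=2$, the right side is at most $K\mathcal E^{5/3}\le K\mathcal E$. For $k=3$, it is at most $K\mathcal EM_4(v)^{2/3}$, because $m_3^2\le m_2M_4(v)$. Finally, on $[-C,C]$ we have $|u|\le v(C)+\sqrt{2C}\|u_x\|_2\le K\sqrt{\mathcal E}$. \qed

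\subsection{The entropy and the second moment}

Put $\kappa=\sqrt{2/3}$. The {\em pressure} $P$ of a density $v$, and its {\em entropy} \cite{CT}, are
$$P=\kappa v^{3/2}\qquad{\rm and}\qquad H[v]=\alpha[v]+2\int P\dd x\ .$$
By (\ref{sup}), $H[v]\le K$ whenever $E[v]\le E_0$. The next lemma is a weighted form of the Csisz\'ar-Kullback inequality for the porous medium equation; see \cite{CT,Otto}. It takes the place of the Talagrand inequality used in \cite{CU}.

\begin{lm}\label{entropy}
Let $v$ be a density, and put $\mathcal H=H[v|\vi]$. Then, with $K$ depending only on $M$,
$$2\int_{|x|>C}P\dd x\le\mathcal H\qquad{\rm and}\qquad\int x^2|v-\vi|\dd x\le K(\sqrt{\mathcal H}+\mathcal H)\ .$$
\end{lm}

\pf Put $w=\sqrt v$ and $w_\infty=\sqrt{\vi}$, so that $x^2=C^2+(x^2-C^2)_+-6\kappa w_\infty$. Since the masses agree,
$$\mathcal H=\frac12\int(x^2-C^2)_+v\dd x+\kappa\int(w-w_\infty)^2(2w+w_\infty)\dd x\ .$$
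This gives the first inequality. By equality of the masses again, and the Schwarz inequality,
$$\int|v-\vi|\dd x=2\int(\vi-v)_+\dd x\le4\int w_\infty|w-w_\infty|\dd x\le K\sqrt{\mathcal H}\ .$$
Now use $x^2\le C^2+(x^2-C^2)_+$. \qed

\subsection{The equation in terms of the pressure}

Define $G=v_x/(\kappa\sqrt v)$ where $v>0$, and $G=0$ elsewhere. Then
\begin{equation}\label{PG}
P_x=Gv\ ,\qquad PG=vv_x\ ,\qquad G^2v=\tfrac32v_x^2\ .
\end{equation}
For the steady state, $G=-x$ on $(-C,C)$. Hence $3\beta=2\alpha$ and $\int P\dd x=-\int xP_x\dd x=2\alpha$, so that
\begin{equation}\label{equil}
3E[\vi]=H[\vi]=5\alpha[\vi]\ .
\end{equation}
For smooth positive $v$, (\ref{PG}) gives $(PG_x)_x=vv_{xxx}$, and (\ref{veq}) reads
\begin{equation}\label{CTform}
v_t=(xv)_x-(PG_x)_{xx}\ .
\end{equation}
From this form of the equation, Carrillo and Toscani \cite{CT} obtained
$$\ddt H[v]=-\int(x+G)^2v\dd x-\int P(1+G_x)^2\dd x\ .$$

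The difficulty is to produce solutions for which such computations are valid, although $v$ may vanish. In \cite{CU}, this is done with a time-discrete variational scheme in the Wasserstein metric, an analysis of the minimizers near their zeros, and displacement convexity; for the limit, the reader is referred to \cite{Otto98}. In \cite{MMS}, the same scheme is analyzed by varying the minimizers along the heat and porous medium flows. Other constructions regularize the mobility \cite{BF}, or regularize in time \cite{MP}.

We discretize the mass instead. Our particle system is, up to normalization, the continuous time version of a numerical scheme of Osberger \cite{Os}. He proved the exponential decay of the discrete energy and entropy, following the strategy of \cite{MMS}, but did not pass to the limit in the evolution. Osberger and Matthes \cite{OM} proved convergence for a different scheme on a bounded interval, by means of the logarithmic entropy and a total variation estimate for the derivative. Related particle systems are studied in \cite{DM,FM}.

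The main point here is that the limit becomes easy if one keeps both the empirical measure of the particles and their piecewise constant density, as is done for conservation laws in \cite{DR}. With $v$ read as the empirical measure, and $P$ computed from the density, both (\ref{CTform}) and $P_x=Gv$ hold {\em exactly}. Moreover, (\ref{CTform}) is linear in $G_x$, which the entropy dissipation controls. Thus there are no consistency errors in the equation, and no need for strong convergence of $v_x$. From \cite{CU} we retain two ideas: The second moment controls the energy, and the entropy dissipation controls the fourth moment.

\subsection{Properly dissipative weak solutions}

We write $v(t)$ for $v(\cdot,t)$.

\begin{defi}\label{wsol}
A continuous function $v$ on $\R\times[0,\infty)$ is a {\em properly dissipative weak solution} of (\ref{veq}) if each $v(t)$ is a density with $E[v(t)]\le E[v(0)]<\infty$, and the following hold:
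\begin{itemize}
\item For all $\zeta\in C_0^\infty(\R\times(0,\infty))$,
\begin{equation}\label{weak}
\iint\Big(v\zeta_t-xv\zeta_x+\tfrac32v_x^2\zeta_{xx}+vv_x\zeta_{xxx}\Big)\dd x\dd t=0\ .
\end{equation}
\item For all $0\le s\le t$,
\begin{equation}\label{Hdis}
H[v(t)|\vi]+2\int_s^tH[v(r)|\vi]\dd r\le H[v(s)|\vi]\ .
\end{equation}
\item For all $t\ge1$,
\begin{equation}\label{adis}
3E[v(t)|\vi]\le\alpha[v(t)|\vi]-\alpha[v(t-1)|\vi]+5\int_{t-1}^t\alpha[v(r)|\vi]\dd r\ .
\end{equation}
\end{itemize}
\end{defi}

\begin{thm}\label{exist}
Let $v_0$ be a density with $E[v_0]$ and $M_4(v_0)$ finite. Then there is a properly dissipative weak solution with $v(0)=v_0$ such that for all $t\ge0$,
\begin{align}
E[v(t)|\vi]&\le e^{-2t}E[v_0|\vi]\ ,\label{Edec}\\
\int(x^2-C^2)_+^2\,v(t)\dd x&\le\int(x^2-C^2)_+^2\,v_0\dd x+K_3H[v_0|\vi]\ ,\label{tail}\\
M_4(v(t))&\le M_4(v_0)+K_3\sqrt{H[v_0|\vi]}\ .\label{four}
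\end{align}
The constant $K_3$ is explicit, and depends only on $M$ and $E[v_0]$.
\end{thm}

\begin{thm}\label{conv}
Let $v$ be any properly dissipative weak solution, and put $v_0=v(0)$. There is a constant $K_4$, depending only on $M$ and $E[v_0]$, such that for all $t\ge0$,
\begin{align}
\tn{v(t)-\vi}_{m,1}^2&\le K_4e^{-t}&&{\rm for}\ 0\le m\le4/3\ ,\label{c1}\\
\tn{v(t)-\vi}_{m,1}^2&\le K_4\big(1+M_4(v(t))\big)^{2/3}e^{-t}&&{\rm for}\ 0\le m\le2\ .\label{c2}
\end{align}
In particular, if $v$ satisfies (\ref{four}), then $\tn{v(t)-\vi}_{m,1}^2\le K_5e^{-t}$ for $0\le m\le2$, where $K_5$ depends only on $M$, $E[v_0]$ and $M_4(v_0)$. For the solution of Theorem~\ref{exist}, $e^{-t}$ may be replaced by $e^{-2t}$ throughout.
\end{thm}

Both theorems are proved in the third section. They correspond to Theorems 1.6 and 1.7 of \cite{CU}, where the rate for $1<m<2$ is $e^{-(2-m)t}$, and $m=2$ is not reached. The bound (\ref{Edec}) is that of \cite{MMS}. Our statements differ from those in the arXiv version of \cite{CU} in four further respects.
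\begin{itemize}
\item[(i)] The weak formulation printed there omits the drift term and has an extra factor of $2$. The correct one is (\ref{weak}).
\item[(ii)] The definition there records (\ref{Hdis}) only for $s=0$. The proof goes on to deduce exponential decay of the entropy, and this step needs general $s$. Also, the bound $E[v(t)]\le E[v(0)]$ comes from a standing assumption there, and is not listed in the definition. In Theorem~\ref{conv} we need it only for $t\le1$.
\item[(iii)] Inequality (\ref{four}) is stated there without the square root. In that form it is false; see Remark~\ref{sharp}. The first power of the entropy is correct for the tail moment (\ref{tail}).
\item[(iv)] The estimate for $1<m<2$ is stated there for all properly dissipative weak solutions, but its proof uses the fourth moment bound, which is established only for the constructed solution. We remove this dependence for $m\le4/3$. For $m>4/3$ we too need the moment bound, as (\ref{c2}) shows. We do not know whether every properly dissipative weak solution obeys such a bound.
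\end{itemize}

\section{Particles and the thin film equation}

Fix $N\ge1$, and put $\delta=M/(N+1)$. A {\em configuration} is a vector $X=(x_0,\dots,x_N)$ with $x_0<\dots<x_N$. With $x_{-1}=-\infty$ and $x_{N+1}=\infty$, its {\em cells} are the intervals $I_i=(x_{i-1},x_i)$, $0\le i\le N+1$. Let $\mu$ be the measure with mass $\delta$ at each of $x_0,\dots,x_N$. We give $\R^{N+1}$ the inner product $\langle\theta,\theta'\rangle=\delta\sum_i\theta_i\theta_i'$ of $L^2(\mu)$, with norm $\|\cdot\|$.

A {\em step function} $q$ is a right continuous function with a constant value $q_i$ on each $I_i$, and with $q_0=q_{N+1}=0$. Define $Dq\in\R^{N+1}$ by $(Dq)_i=(q_{i+1}-q_i)/\delta$. We identify a vector $\theta\in\R^{N+1}$ with its piecewise linear interpolant on $[x_0,x_N]$, so that $\theta_x$ is a step function. Summation by parts gives
\begin{equation}\label{sbp}
\langle Dq,\theta\rangle=-\int q\,\theta_x\dd x\ .
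\end{equation}
This holds equally for any locally Lipschitz function $\theta$, since both sides depend only on the values $\theta(x_i)$.

Let $z$ be the step function with $z_i=\delta/|I_i|$. The distribution functions of $\mu$ and $z\dd x$ differ by an amount in $[0,\delta]$. Hence, for $a<b$ and for Lipschitz $\zeta$ with compact support,
\begin{equation}\label{close}
\mu((a,b])\le\int_a^bz\dd x+\delta\qquad{\rm and}\qquad\left|\int\zeta\dd\mu-\int\zeta z\dd x\right|\le\delta\int|\zeta_x|\dd x\ .
\end{equation}
The mean of a convex function over an interval is at most the mean of its values at the endpoints. Thus
\begin{equation}\label{trap}
\int\psi z\dd x\le\int\psi\dd\mu\qquad\hbox{if $\psi\ge0$ is continuous, and convex on each cell.}
\end{equation}

The discrete counterparts of $P$, $G$ and $x+G$ are
$$p=\kappa z^{3/2}\ ,\qquad g=Dp\ ,\qquad\eta=X+g\ .$$
Guided by (\ref{PG}), we define
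$$\alpha_N=\tfrac12\|X\|^2\ ,\qquad\beta_N=\tfrac13\|g\|^2\ ,\qquad E_N=\alpha_N+\beta_N\ ,\qquad H_N=\alpha_N+2\int p\dd x\ .$$
Let $H_N^*$ be the infimum of $H_N$ over all configurations. The particles move by the gradient flow $\dot X=-\nabla E_N(X)$. The decay estimates in the next lemma are those of \cite{Os}.

\begin{lm}\label{flow}
From any configuration, the flow exists for all $t\ge0$, and satisfies
\begin{align}
\ddt H_N&=-\|\eta\|^2-\int p\,\eta_x^2\dd x\le-2(H_N-H_N^*)\ ,\label{dH}\\
\ddt E_N&=-\|\dot X\|^2\le-2\big(E_N-\tfrac13H_N^*\big)\ ,\label{dE}\\
\ddt\alpha_N&=3E_N-5\alpha_N\ .\label{da}
\end{align}
Moreover, for any function $\zeta(x)$ with a locally Lipschitz derivative,
\begin{equation}\label{dz}
\ddt\int\zeta\dd\mu=-\int x\zeta_x\dd\mu-\int p\,g_x\,\zeta_{xx}\dd x\ .
\end{equation}
\end{lm}

\pf If the particles move with velocity $\theta$, then $|I_i|$ changes at the rate $|I_i|\theta_x$, and $p_i$ at the rate $-\frac32p_i\theta_x$. By (\ref{sbp}), the resulting rates of change of $2\int p\dd x$ and of $\beta_N$ are
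$$-\int p\,\theta_x\dd x=\langle g,\theta\rangle\qquad{\rm and}\qquad-\langle g,D(p\theta_x)\rangle=\int p\,g_x\theta_x\dd x=-\langle D(pg_x),\theta\rangle\ .$$
Since $\eta_x=1+g_x$ on the bounded cells, it follows that
$$\nabla H_N=\eta\qquad{\rm and}\qquad\dot X=-X+D(pg_x)=-\eta+D(p\eta_x)\ .$$
Now (\ref{sbp}) gives (\ref{dz}) and the equality in (\ref{dH}). Taking $\zeta=x^2/2$ in (\ref{dz}), and using $-\int pg_x\dd x=\|g\|^2=3\beta_N$, we get (\ref{da}).

The sublevel sets of $H_N=\frac12\|X\|^2+2\kappa\delta^{3/2}\sum_{i=1}^N|I_i|^{-1/2}$ are compact sets of configurations. Since $H_N$ decreases, the flow is global. The sum is convex in $X$, so that for any configuration $Y$,
$$H_N(Y)\ge H_N(X)+\langle\eta,Y-X\rangle+\tfrac12\|Y-X\|^2\ge H_N(X)-\tfrac12\|\eta\|^2\ .$$
Thus $\|\eta\|^2\ge2(H_N-H_N^*)$, which completes (\ref{dH}). Next, $\langle X,g\rangle=-\int p\dd x$ gives $3E_N=\|\eta\|^2+H_N$, and therefore $3E_N-H_N^*\le\frac32\|\eta\|^2$. Finally, (\ref{dH}) gives $-\langle\eta,\dot X\rangle\ge\|\eta\|^2$, so that $\|\dot X\|\ge\|\eta\|$. This proves (\ref{dE}). \qed

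\medskip
Suppose now that $E_N(0)\le E_0$. For $a<b$ and all $t$,
\begin{equation}\label{osc}
|p(b)-p(a)|=\left|\int_{(a,b]}g\dd\mu\right|\le\sqrt{3E_0}\ \mu((a,b])^{1/2}\ .
\end{equation}
In particular, $z\le K$, $p\le Kz$ and $H_N\le K$. We turn to the fourth moment.

\begin{lm}\label{moment}
Let $\phi(x)=(x^2-C^2)_+^2$ and $\Phi(t)=\int\phi\dd\mu$. If $E_N(0)\le E_0$, then
\begin{equation}\label{Phi}
\Phi(t)\le\Phi(0)+K\int_0^te^{s-t}\int_{|x|>C}p(x,s)\dd x\dd s+K\big(H_N(0)-H_N(t)\big)\ .
\end{equation}
\end{lm}

\pf We have $x\phi_x\ge4\phi$ and $\phi_{xx}=(12\sqrt\phi+8C^2)\one_{|x|>C}$. For any $\eps>0$, Young's inequality gives, on $(x_0,x_N)$,
$$-g_x\phi_{xx}=(1-\eta_x)\phi_{xx}\le\eps\phi+K_\eps\big(\one_{|x|>C}+\eta_x^2\big)\ .$$
By (\ref{trap}), $\int\phi p\dd x\le K\int\phi z\dd x\le K\Phi$. Choose $\eps$ so that $\eps\int\phi p\dd x\le3\Phi$. Then (\ref{dz}) and (\ref{dH}) yield
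$$\ddt\Phi\le-\Phi+K\int_{|x|>C}p\dd x-K\ddt H_N\ .$$
Multiply by $e^t$ and integrate, recalling that $H_N$ decreases. \qed

\medskip
It remains to choose the initial positions.

\begin{lm}\label{data}
Let $f$ be a density with $E[f]$ and $M_4(f)$ finite. Choose $x_i$ so that $\int_{-\infty}^{x_i}f\dd x=(i+\frac12)\delta$. Then as $N\to\infty$, $\int\psi\dd\mu\to\int\psi f\dd x$ for every continuous $\psi=O(1+x^4)$, and
$$\limsup H_N\le H[f]\ ,\qquad\limsup E_N\le E[f]\ .$$
In particular, taking $f=\vi$, we have $\limsup H_N^*\le H[\vi]$.
\end{lm}

\pf The distribution functions of $\mu$ and $f\dd x$ differ by at most $\delta/2$. Each particle has its own portion of $f$, of mass $\delta/2$, on the side away from the origin. Hence $\int_{|x|>L}x^4\dd\mu\le2\int_{|x|>L}x^4f\dd x$ for all $L$, and the first claim follows. On each bounded cell, $z_i$ is the mean of $f$. Thus $\int p\dd x\le\kappa\int f^{3/2}\dd x$ by Jensen's inequality, which gives the bound on $H_N$.

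Write $\beta_N=\sum_{i=0}^Nb_i$ with $b_i=(p_{i+1}-p_i)^2/(3\delta)$, and put $J_i=(x_{i-1},x_{i+1})$. Both $z_i$ and $z_{i+1}$ lie between the infimum and the supremum of $f$ on $J_i$, and $\int_{J_i}f\dd x\le2\delta$. Therefore
\begin{equation}\label{crude}
b_i\le\frac1{2\delta}\left(\int_{J_i}\sqrt f\,|f_x|\dd x\right)^2\le\int_{J_i}f_x^2\dd x\ .
\end{equation}
For $0<i<N$, let $\Lambda_i$ be the tent function on $J_i$ with peak $\Lambda_i(x_i)=1$, and let $r_i$ be the ratio of $\max(z_i,z_{i+1})$ to $\min(z_i,z_{i+1})$. Then $z_{i+1}-z_i=\int\Lambda_if_x\dd x$ and $\int\Lambda_i\dd x\le\delta/\min(z_i,z_{i+1})$. Therefore
\begin{equation}\label{fine}
b_i\le\frac{\max(z_i,z_{i+1})}{2\delta}\,(z_{i+1}-z_i)^2\le\frac{r_i}2\int\Lambda_if_x^2\dd x\ .
\end{equation}
Use (\ref{fine}) if $0<i<N$ and $r_i\le2$, and use (\ref{crude}) otherwise. Summing, we get $\beta_N\le\frac12\int\omega_Nf_x^2\dd x$ with a weight $0\le\omega_N\le4$. If $f(x)>0$, the intervals $J_i$ containing $x$ shrink to $x$, and their ratios $r_i$ tend to $1$. Since the tent functions sum to $1$ at $x$, we get $\omega_N(x)\to1$. Almost everywhere on $\{f=0\}$ we have $f_x=0$. By dominated convergence, $\limsup\beta_N\le\beta[f]$. \qed

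\section{Construction of properly dissipative weak solutions}

Let $v_0$ be as in Theorem~\ref{exist}. Start the particles from the configuration of Lemma~\ref{data} with $f=v_0$. We take $N$ so large that $E_N(0)\le E_0:=E[v_0]+1$, and suppress the dependence of $\mu$, $z$, $p$ and $g$ on $N$. Since
\begin{equation}\label{x4}
0\le x^4-\phi(x)\le2C^2x^2\ ,
\end{equation}
Lemma~\ref{moment} shows that $\int x^4\dd\mu$ is bounded uniformly in $N$ and $t$.

\begin{lm}\label{compact}
Along a subsequence, $z$ converges locally uniformly on $\R\times[0,\infty)$ to a continuous function $v$ with $v(0)=v_0$. For every $t$, $v(t)$ is a density, $\mu\to v\dd x$ weakly, $p\to P$ in $L^1(\R)$, and
$$\alpha_N(t)\to\alpha[v(t)]\ ,\qquad H_N(t)\to H[v(t)]\ ,\qquad E[v(t)]\le\liminf E_N(t)\ .$$
\end{lm}

\pf By (\ref{osc}) and (\ref{close}), $|z(b)-z(a)|\le K(|b-a|+\delta)^{1/3}$. If $\zeta_\rho$ is a standard mollifier of width $\rho$, then (\ref{close}) gives
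$$\|z-\zeta_\rho*\mu\|_\infty\le K(\rho+\delta)^{1/3}+K\delta/\rho\ .$$
For fixed $\rho$, the functions $\zeta_\rho*\mu$ are uniformly bounded and uniformly Lipschitz in $x$. They are also uniformly H\"older continuous in $t$, because $\int_0^\infty\|\dot X\|^2\dd t\le E_0$ by (\ref{dE}). The Arzel\`a-Ascoli theorem and a diagonal argument with $\rho\to0$ now give the continuous limit $v$.

Fix $t$. By (\ref{close}) and the bound on the fourth moments, $\int\psi\dd\mu\to\int\psi v\dd x$ for every continuous $\psi=O(1+x^2)$. Thus $v(t)$ has mass $M$, $v(0)=v_0$, and $\alpha_N\to\alpha[v]$. Since $\int x^2p\dd x\le K$ by (\ref{trap}), we get $p\to P$ in $L^1$, and hence $H_N\to H[v]$.

For $\zeta\in C_0^\infty(\R)$, (\ref{sbp}) gives $|\int p\,\zeta_x\dd x|^2\le3\beta_N\int\zeta^2\dd\mu$. Let $N\to\infty$. By the Riesz representation theorem, $P_x=Gv$ for some $G$ with $\int G^2v\dd x\le3\liminf\beta_N$. The derivative of $((P+\eps)/\kappa)^{2/3}$ is bounded by $\kappa|G|\sqrt v$, and converges to $\kappa G\sqrt v$ as $\eps\to0$. Hence $v_x=\kappa G\sqrt v$, in agreement with (\ref{PG}), and $\beta[v]\le\liminf\beta_N$. \qed

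\begin{lm}\label{limit}
The limit $v$ satisfies (\ref{weak}).
\end{lm}

\pf By (\ref{dH}), $\sqrt p\,g_x=\sqrt p\,(\eta_x-1)$ is bounded in $L^2(\R\times(0,T))$ for every $T$. Along a further subsequence, it has a weak limit $Q$. Since $\sqrt p\to\sqrt P$ locally uniformly, (\ref{dz}) gives
$$\iint\Big(v\zeta_t-xv\zeta_x-\sqrt P\,Q\,\zeta_{xx}\Big)\dd x\dd t=0$$
for all $\zeta\in C_0^\infty(\R\times(0,\infty))$. It therefore suffices to show that, as distributions,
\begin{equation}\label{goal}
(vv_x)_x=\tfrac32v_x^2+\sqrt P\,Q\ .
\end{equation}

Let $\mathcal R$ be a compact rectangle in $\{v>0\}$. For large $N$, $z$ is bounded away from zero on $\mathcal R$. Hence $g_x\to Q/\sqrt P$ weakly in $L^2(\mathcal R)$. Also, $g$ is bounded in $L^2(\mathcal R)$, because $\int g^2z\dd x\le3\beta_N$ by (\ref{trap}). For smooth $\zeta$ supported in $\mathcal R$, (\ref{sbp}) and (\ref{close}) give
$$\left|\iint(gz\zeta+p\,\zeta_x)\dd x\dd t\right|=\left|\int\Big(\int g\zeta z\dd x-\int g\zeta\dd\mu\Big)\dd t\right|\le\delta\iint|(g\zeta)_x|\dd x\dd t\to0\ .$$
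Thus $g\to P_x/v=G$ weakly in $L^2(\mathcal R)$, and so $G_x=Q/\sqrt P$ on $\{v>0\}$.

For $\eps>0$, the function $(P-\eps)_+$ vanishes in a neighborhood of $\{v=0\}$. The product rule therefore gives, on all of $\R\times(0,\infty)$,
$$\big((P-\eps)_+G\big)_x=\one_{P>\eps}\Big(G^2v+\frac{P-\eps}{\sqrt P}\,Q\Big)\ .$$
Let $\eps\to0$. By (\ref{PG}) and dominated convergence, we obtain (\ref{goal}). \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{exist}:} We pass to the limit using Lemma~\ref{compact}, together with $\limsup H_N^*\le H[\vi]$ and $\limsup E_N(0)\le E[v_0]$ from Lemma~\ref{data}. Integrating (\ref{dH}) over $[s,t]$ and letting $N\to\infty$ gives (\ref{Hdis}). Next, (\ref{dE}) gives
$$E_N(t)\le e^{-2t}E_N(0)+\tfrac13(1-e^{-2t})H_N^*\ .$$
By (\ref{equil}), this becomes (\ref{Edec}) in the limit. In particular, $E[v(t)]\le E[v_0]$. Since $E_N$ decreases, (\ref{da}) gives
$$3E_N(t)\le\alpha_N(t)-\alpha_N(t-1)+5\int_{t-1}^t\alpha_N(r)\dd r\ .$$
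By (\ref{equil}), this becomes (\ref{adis}). Together with Lemma~\ref{limit}, this shows that $v$ is a properly dissipative weak solution.

Put $\mathcal H_0=H[v_0|\vi]$, so that $0\le H[v(t)|\vi]\le\mathcal H_0\le K$. Let $N\to\infty$ in (\ref{Phi}). By Lemma~\ref{data}, $\Phi(0)\to\int\phi v_0\dd x$. By Lemma~\ref{entropy}, the limit of each of the last two terms is at most $K\mathcal H_0$. This proves (\ref{tail}). Finally, by (\ref{tail}), (\ref{x4}) and Lemma~\ref{entropy},
$$M_4(v(t))-M_4(v_0)\le K\mathcal H_0+2C^2\int x^2\big(|v(t)-\vi|+|v_0-\vi|\big)\dd x\le K\sqrt{\mathcal H_0}\ .$$
This proves (\ref{four}). \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{conv}:} Put $\mathcal H(t)=H[v(t)|\vi]\ge0$. By (\ref{Hdis}), $\mathcal H$ decreases, and so $(1+2(t-s))\mathcal H(t)\le\mathcal H(s)$ for $s\le t$. Iterating over a partition of $[0,t]$ whose mesh tends to zero, we get $\mathcal H(t)\le e^{-2t}\mathcal H(0)$. By Lemma~\ref{entropy}, $|\alpha[v(t)|\vi]|\le Ke^{-t}$. Then (\ref{adis}) gives
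$$E[v(t)|\vi]\le Ke^{-t}$$
for $t\ge1$. For $t\le1$, the same bound follows from $E[v(t)]\le E[v_0]$. Since $\tn{\cdot}_{m,1}^2\le2\tn{\cdot}_{m',1}^2$ for $0\le m\le m'$, Lemma~\ref{energy} now yields (\ref{c1}) and (\ref{c2}). For the solution of Theorem~\ref{exist}, use (\ref{Edec}) in place of the last display. \qed

\begin{rem}\label{sharp}
The exponent $1/2$ in (\ref{four}) cannot be replaced by any $\gamma>1/2$, however $K_3$ depends on $M$ and $E[v_0]$. Indeed, (\ref{Hdis}) with $s=0$ and Lemma~\ref{entropy} give a sequence of times along which $\int x^2|v-\vi|\dd x\to0$. By Fatou's lemma, such an inequality would imply
\begin{equation}\label{false}
M_4(\vi)-M_4(v_0)\le K_3H[v_0|\vi]^\gamma\ .
\end{equation}
Fix $E_0>E[\vi]$, and let $f(x)=\lambda\vi(\lambda x)$ with $\lambda>1$ so close to $1$ that $E[f]<E_0$. Let $\chi\ne0$ be a smooth even function with compact support in $\{f>0\}$. Put $v_0=f+a_nn^{-1}\chi(x)\sin nx$, with $a_n$ chosen so that $E[v_0]=E_0$. The $a_n$ are bounded and the perturbation is odd. Thus for large $n$, $v_0$ is a density with $M_4(v_0)=M_4(f)$, and $H[v_0]\to H[f]$ as $n\to\infty$. By (\ref{equil}), the limit of (\ref{false}) is
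$$(1-\lambda^{-4})M_4(\vi)\le K_3\Big((\lambda^{-2}+4\lambda^{1/2}-5)\,\alpha[\vi]\Big)^\gamma\ ,$$
with $K_3$ independent of $\lambda$. As $\lambda\downarrow1$, the left side is of order $\lambda-1$, while the right side is $O((\lambda-1)^{2\gamma})$. This is a contradiction.
\end{rem}

\end{document}
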